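\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{que}[teor]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}
\newtheorem{ese}[teor]{Example}

\newcommand{\Ni}{\operatorname{Ni}}
\newcommand{\cc}{C_{2\times 2}}
\newcommand{\Hur}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}

\begin{document}
\title{Normal forms for Hurwitz spaces with monodromy $A_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14D05, 20F36}
\keywords{Hurwitz spaces, braid orbits, lifting invariant, Valentiner group.}

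\begin{abstract}
Moschetti and Pirola determined the components of the Hurwitz spaces of
degree six coverings of $\PP^1$ whose monodromy group is $A_6$ and whose
branch cycles are double transpositions. Their proof is an induction
supported by computer searches. We give a short proof by hand, for both the
absolute and the inner spaces. One lemma on braid moves leads, in every
genus, to at most three normal forms. These are inequivalent because the
Valentiner extension of $A_6$ does not split.
\end{abstract}

\maketitle

\section{Introduction}

The components of a Hurwitz space correspond to the orbits of a braid group
on tuples of permutations. Clebsch \cite{C} and Hurwitz \cite{H} proved that
simply branched coverings of $\PP^1$ of given degree and genus form a
connected family, by bringing tuples of transpositions to a normal form. For
alternating monodromy there can be several components. Fried \cite{F} showed
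that for $3$-cycles they are classified by the lifting to the double cover of
$A_n$, $n\ge5$, an invariant also studied by Serre \cite{S}. For general
groups and sufficiently many branch points in each class, the number of
components is the ambiguity index studied by Bogomolov and Kulikov \cite{BK}.

Moschetti and Pirola \cite{MP} settled the case of double transpositions in
$A_6$ for every number of branch points, using the lifting to the Valentiner
group $3\cdot A_6$. The absolute space has one component in genus zero and
two in each positive genus; the inner space has two and three, respectively.
They argue by induction, merging two branch points. Exhaustive searches in
MAGMA show that a merging exists which preserves the monodromy group, and the
cases of five, six and seven points need arguments of their own. We know of
no other proof.

Here we prove these results, stated as Theorems \ref{teor:abs} and
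\ref{teor:in}, without a computer, without base cases, and without using any
lemma of \cite{MP}. The main tool is Lemma \ref{lemma:two}, which arranges
that a given letter is moved by only two entries of a tuple. Applied to the
letters $6$ and $5$, it puts all the entries but four in one Klein
four-group, and a few more moves leave at most three tuples. The lifting
invariant takes three values for a formal reason, so it separates them, and
no explicit model of the Valentiner group is needed.

The theorems and the invariant are due to \cite{MP}. The idea of clearing one
letter at a time comes from the classical treatment of transpositions, and a
related minimality argument for $3$-cycles appears in the Coalescing Lemma of
\cite{F}. Our contribution is Lemma \ref{lemma:two}, which makes this idea
work for double transpositions, and the normal forms derived from it.

\textbf{The plan of the paper.} Section \ref{sec:prel} fixes the notation and
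states the theorems. Section \ref{sec:abs} contains the main lemma and
deduces Theorem \ref{teor:abs} from two propositions on normal forms, which
are proved in Sections \ref{sec:distinct} and \ref{sec:equal}. The inner
space is treated in Section \ref{sec:in}, and Section \ref{sec:open} raises a
question in higher degree.

\section{Preliminaries}\label{sec:prel}

We work over the complex numbers. Permutations are multiplied from left to
right, $g(p)$ is the image of the letter $p$ under $g$, and $g^h=h^{-1}gh$.
The groups $A_4$, $S_4$ and $A_5$ act on the first four or five of the
letters $1,\dots,6$. Let $\cc$ be the class of double transpositions in
$A_6$. The three elements of $\cc$ with a given support are the involutions
of a Klein four-group, which acts simply transitively on that support. For
the support $\{1,2,3,4\}$ this group is $K=\{1,v_1,v_2,v_3\}$, where
\[
v_1=(1\,2)(3\,4),\qquad v_2=(1\,3)(2\,4),\qquad v_3=(1\,4)(2\,3).
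\]

All tuples have their entries in $\cc$. We write $\bu\bw$ for the
concatenation of two tuples, $\Pi(\bu)$ for the product of the entries of
$\bu$, $\langle\bu\rangle$ for the group they generate, and $\bu^h$ for the
entrywise conjugate. The \textbf{Nielsen class} is
\[
\Ni_k=\{\bg\in\cc^k : \Pi(\bg)=1,\ \langle\bg\rangle=A_6\}.
\]
Its elements describe coverings of degree six with $k$ branch points. Their
genus is $k-5$, so we assume $k\ge5$. The \textbf{Hurwitz action} of the
braid group is generated by the moves $(g,h)\mapsto(h,g^h)$ on adjacent
entries, with inverses $(g,h)\mapsto(h^g,g)$. It preserves $\Pi(\bg)$ and
$\langle\bg\rangle$ and commutes with conjugation by $S_6$. Tuples in the
same orbit are called equivalent, and we write $\bg\sim\bg'$.

The \textbf{absolute} and \textbf{inner Hurwitz spaces}
$\Hur(A_6,\cc^k)^{abs}$ and $\Hur(A_6,\cc^k)^{in}$ parametrize, respectively,
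these coverings and their Galois closures with an identification of the
Galois group with $A_6$. They are smooth, so their connected components are
irreducible. The components correspond to the braid orbits on $\Ni_k/S_6$
and on $\Ni_k/A_6$, respectively; see \cite{FV} or \cite[\S1.1]{F}.

Passing one block of entries across another gives
\begin{equation}\label{eq:pass}
\bu\bw\;\sim\;\bw\,\bu^{\Pi(\bw)},\qquad
\bu\bw\;\sim\;\bw^{\Pi(\bu)^{-1}}\bu .
\end{equation}
In particular an entry can be carried unchanged to any position, conjugating
the entries it passes. Using the first rule twice, we get
\begin{equation}\label{eq:twist}
\bu\,(y)\;\sim\;\bu^y\,(y^h),\qquad\text{where } h=\Pi(\bu)^y .
\end{equation}
The next lemma is standard; compare \cite[\S2]{F}.

\begin{lemma}\label{lemma:moves}
\leavevmode
\begin{enumerate}
\item A block $\bu$ of consecutive entries with $\Pi(\bu)=1$ can be moved to
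any position, and can be conjugated by any element of the group generated by
the other entries, without changing those entries.
\item If $\bg\in\Ni_k$ and $h\in A_6$, then $\bg\sim\bg^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:pass} we have $(g)\bu\sim\bu(g)\sim(g)\bu^g$, which gives (1).
For (2), write $\bg=(g)\bw$. Then $\Pi(\bw)=g$, so
$\bg\sim\bw(g)\sim(g)\bw^g=\bg^g$. Thus we can rotate the tuple and conjugate
it by its first entry. Hence we can conjugate it by any entry, and the
entries generate $A_6$.
\end{proof}

The \textbf{Valentiner group} is a non-split central extension
\[
1\longrightarrow C_3\longrightarrow V\longrightarrow A_6\longrightarrow 1
\]
by the cyclic group of order three \cite{At}. We use nothing else about it.
For $g\in\cc$ the preimage of $\langle g\rangle$ is cyclic of order six, so
$g$ has exactly one lift $\hat g$ of order two. Following \cite{MP}, the
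\textbf{lifting invariant} of $\bg=(g_1,\dots,g_k)\in\Ni_k$ is
\[
\gamma(\bg)=\hat g_1\cdots\hat g_k\in C_3 .
\]
For $g,h\in\cc$, uniqueness shows that the lift of $g^h$ is
$\hat h^{-1}\hat g\hat h$. Therefore $\gamma$ is constant on braid orbits.
A Sylow $2$-subgroup of the preimage of $K$ maps isomorphically onto $K$, so
\begin{equation}\label{eq:klein}
\hat v_1\hat v_2=\hat v_3,\qquad \hat v_1\hat v_3=\hat v_2 .
\end{equation}

These are the two results of \cite{MP} that we prove.

\begin{teor}\label{teor:abs}
The space $\Hur(A_6,\cc^5)^{abs}$ is connected. For $k\ge6$ the space
$\Hur(A_6,\cc^k)^{abs}$ has exactly two components: $\Hur_+$, where
$\gamma=1$, and $\Hur_-$, where $\gamma$ has order three.
\end{teor}

\begin{teor}\label{teor:in}
The invariant $\gamma$ is a bijection from the set of components of
$\Hur(A_6,\cc^k)^{in}$ onto $C_3\smallsetminus\{1\}$ if $k=5$, and onto $C_3$
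if $k\ge6$.
\end{teor}

\section{The space $\Hur(A_6,\cc^k)^{abs}$}\label{sec:abs}

We begin by clearing one letter from all but two entries.

\begin{lemma}\label{lemma:two}
Let $\bg$ be a tuple whose product fixes the letter $p$. Suppose that the
orbit of $p$ under $\langle\bg\rangle$ has $3$, $5$ or $6$ letters. Then
$\bg\sim(x_1,x_2)\,\bw$, where $x_1(p)=x_2(p)\neq p$ and every entry of $\bw$
fixes $p$.
\end{lemma}
\begin{proof}
Call an entry \emph{active} if it moves $p$, and \emph{passive} otherwise.
For $x,y\in\cc$,
\begin{equation}\label{eq:passive}
x^y \text{ is passive if and only if } x \text{ fixes } y(p).
\end{equation}
In particular, conjugation by a passive entry preserves both types. Let $m$
be the least number of active entries in a tuple equivalent to $\bg$.
Carrying the passive entries to the right, we find a tuple
$(x_1,\dots,x_m)\,\bw\sim\bg$ with all entries of $\bw$ passive. Call every
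such tuple \emph{minimal}; its entries $x_i$ are necessarily active. Moves
among the $x_i$, or inside $\bw$, preserve minimality, so any chosen entry of
$\bw$ may be assumed to come first in $\bw$.

The product $x_1\cdots x_m$ fixes $p$ and $m\neq0$. Hence $m\ge2$, and if
$m=2$ we are done. Suppose that $m\ge3$.

\textbf{Step 1.} \emph{In a minimal tuple, two active entries $x,x'$ with
$x(p)\ne x'(p)$ have the same support.}

We may make them adjacent. Since $(x,x')\sim(x',x^{x'})\sim((x')^x,x)$,
minimality and \eqref{eq:passive} give the following rule: each of two
adjacent active entries moves the image of $p$ under the other. So
$x=(p\,a)(b\,c)$ and $x'=(p\,b)(a\,d)$. If $c\ne d$, then $x^{x'}$ sends $p$
to $c$, which $x'$ fixes, and the pair $(x',x^{x'})$ breaks the rule.
Hence $c=d$.

\textbf{Step 2.} \emph{There is a minimal tuple in which the letters $x_i(p)$
are not all equal.}

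Suppose they all equal $a$. As $\{p,a\}$ is not an orbit, some passive entry
$y$ moves $a$. Put it first in $\bw$ and apply \eqref{eq:twist} with
$\bu=(x_{m-1},x_m)$. Both $\Pi(\bu)$ and $y$ fix $p$, so the entry replacing
$y$ is passive and the new tuple is minimal. In it $x_1(p)=a$, whereas
$x_m^y(p)=y(a)\neq a$.

\textbf{Step 3.} \emph{Such a tuple leads to a contradiction.}

By Step 1 all its active entries have the same support $S$. They lie in the
Klein group on $S$ and, not being all equal, generate it. Their product fixes
$p$, so it is $1$. Thus $S$ is contained in the orbit of $p$. That orbit does
not have four letters, so some passive entry $y$ sends a letter $a\in S$ to a
letter $b\notin S$. Put $y$ first in $\bw$. Since $a\ne p$, the Klein group
contains an involution $h$ with $h(p)=a$.

If $m=3$, the $x_i$ are the three distinct involutions, so $h$ is one of
them. If $m\ge4$, then $h$ is one of the $x_i$ or a product of two of them.
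In both cases we can reorder the commuting entries $x_i$ as $\bu'\bu$, where
$\Pi(\bu)=h$ and $\bu'$ has at least two entries. With $z=y^h$,
\eqref{eq:pass} gives
\[
\bu'\,\bu\,(y)\;\sim\;\bu'\,(z)\,\bu\;\sim\;(z)\,(\bu')^{z}\,\bu .
\]
Now $z(p)=b$, and the entries of $\bu'$ fix $b$. By \eqref{eq:passive} all
entries of $(\bu')^z$ are passive. We have gained one active entry and lost
at least two, contrary to the choice of $m$.
\end{proof}

\begin{defn}
A tuple in $\Ni_k$ is \textbf{reduced} if it has the form
\[
(x_1,x_2,y_1,y_2)\,\bt,\qquad x_i=\tau_i\,(5\,6),\qquad y_i=\rho_i\,(c\,5),
\]
where $c\in\{1,2,3,4\}$, the $\tau_i$ and $\rho_i$ are transpositions in
$S_4$, the $\rho_i$ fix $c$, and all entries of $\bt$ lie in $K$. We call
$\bt$ the \textbf{tail}.
\end{defn}

\begin{prop}\label{prop:reduced}
Every $\bg\in\Ni_k$ is equivalent to a reduced tuple.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:two} with $p=6$ and Lemma \ref{lemma:moves}(2), we may
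assume that $\bg=(x_1,x_2)\,\bw$ with $x_i=\tau_i(5\,6)$ and
$\langle\bw\rangle\subseteq A_5$. The product $\Pi(\bw)=\tau_2\tau_1$ fixes
$5$. If $\langle\bw\rangle$ is transitive on $\{1,\dots,5\}$, we conclude by
applying Lemma \ref{lemma:two} to $\bw$ with $p=5$.

Otherwise, let $\Gamma\subseteq\{1,2,3,4\}$ be an orbit of
$\langle\bw\rangle$. It is preserved by $\tau_2\tau_1$ but not by $A_6$, so
$\tau_1(\Gamma)=\tau_2(\Gamma)\ne\Gamma$. A transposition that does not
preserve $\Gamma$ is determined by the image of $\Gamma$. Hence
$x_1=x_2=x=\tau(5\,6)$, say, and $\Pi(\bw)=1$. Since $\langle\bg\rangle$ is
transitive, each orbit of $\langle\bw\rangle$ in $\{1,\dots,5\}$ contains a
letter moved by $\tau$. So there are exactly two orbits, and $\tau$ joins
them.

If their sizes are $1$ and $4$, we may rename the letters so that
$\tau=(1\,2)$ and the orbits are $\{1\}$ and $\{2,3,4,5\}$. Then every entry
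of $\bg$ preserves the partition $\{\{1,6\},\{2,5\},\{3,4\}\}$, which is
impossible.

So the orbits are $\Delta$ and $\Delta'$, of sizes $3$ and $2$. The element
$x$ moves at most two letters of $\Delta$, so it fixes some $q\in\Delta$.
Lemma \ref{lemma:two} gives $\bw\sim(z_1,z_2)\,\bw'$, where
$z_1(q)=z_2(q)\ne q$ and the entries of $\bw'$ fix $q$. As $|\Delta|=3$, the
tuple $\bw'$ is not empty. Each of its entries swaps the two letters of
$\Delta'$ and the two letters of $\Delta\smallsetminus\{q\}$. Hence
$\langle x,\bw'\rangle$ is transitive on the five letters other than $q$.
Now $\bg\sim(z_1,z_2)(x,x)\,\bw'$, and conjugation by an even permutation
sending $q$ to $6$ and $z_1(q)$ to $5$ brings us to the transitive case.
\end{proof}

The following reduced tuples will be the normal forms.

\begin{ese}\label{ese:forms}
Put
\begin{align*}
\ba&=\bigl((1\,2)(5\,6),\ (1\,3)(5\,6),\ (1\,2)(3\,5),\ (1\,4)(3\,5)\bigr),\\
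\bb&=\bigl((1\,2)(5\,6),\ (1\,2)(5\,6),\ (1\,2)(4\,5),\ (1\,2)(4\,5)\bigr),
\end{align*}
so that $\Pi(\ba)=(1\,2\,3)(1\,2\,4)=v_3$ and $\Pi(\bb)=1$. Define $\ba_k$
for $k\ge5$ and $\bb_k$ for $k\ge6$ by
\begin{align*}
\ba_5&=\ba\,(v_3), & \ba_6&=\ba\,(v_1,v_2), & \ba_{k+2}&=\ba_k\,(v_2,v_2),\\
\bb_6&=\bb\,(v_2,v_2), & \bb_7&=\bb\,(v_1,v_2,v_3), &
\bb_{k+2}&=\bb_k\,(v_2,v_2),
\end{align*}
and let $\ba'_k=\ba_k^{(1\,2)}$. All these tuples belong to $\Ni_k$. Indeed,
$\langle\ba\rangle$ contains $\langle(1\,2\,3),(1\,2\,4)\rangle=A_4$, and
$\langle\bb,v_2\rangle$ contains $v_2$ and $v_2^{(1\,2)(5\,6)}=v_3$. So both
groups contain $K$. Together with the third entry, $K$ generates a transitive
subgroup of $A_5$. Its order is divisible by $20$, so it is $A_5$. Adding the
first entry gives $A_6$.
\end{ese}

The next two propositions are proved in Sections \ref{sec:distinct} and
\ref{sec:equal}, by braid moves alone.

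\begin{prop}\label{prop:distinct}
A reduced tuple in $\Ni_k$ with $y_1\ne y_2$ is equivalent to $\ba_k$ or to
$\ba'_k$.
\end{prop}

\begin{prop}\label{prop:equal}
If a reduced tuple in $\Ni_k$ has $y_1=y_2$, then $k\ge6$ and the tuple is
equivalent to $\bb_k$.
\end{prop}

To separate the normal forms we use the familiar fact that every value of a
lifting invariant occurs on some long tuple, as in the Conway--Parker
argument \cite[Appendix]{FV}.

\begin{prop}\label{prop:orbits}
The tuples $\ba_k$, $\ba'_k$ and, if $k\ge6$, $\bb_k$ form a system of
representatives for the braid orbits on $\Ni_k$. Moreover $\gamma(\bb_k)=1$,
while $\gamma(\ba_k)$ and $\gamma(\ba'_k)$ are the two elements of order
three in $C_3$.
\end{prop}
\begin{proof}
By Propositions \ref{prop:reduced}, \ref{prop:distinct} and \ref{prop:equal},
every orbit contains one of these tuples. By \eqref{eq:klein} we have
$\gamma(\bb_k)=1$, and the values $\sigma=\gamma(\ba_k)$ and
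$\sigma'=\gamma(\ba'_k)$ do not depend on $k$. So on the union of all the
$\Ni_k$ the invariant takes only the values $1,\sigma,\sigma'$.

The involutions $\hat g$, for $g\in\cc$, generate a subgroup of $V$ that maps
onto $A_6$. Since the extension does not split, this subgroup meets $C_3$
non-trivially, so it is $V$. Any $\zeta\in C_3$ is therefore a product
$\hat g_1\cdots\hat g_r$, and then $(g_1,\dots,g_r)\,\bb_6$ is an element of
$\Ni_{r+6}$ with invariant $\zeta$. Hence $\{1,\sigma,\sigma'\}=C_3$. The
three values are thus distinct, and so are the orbits, for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:abs}]
The components correspond to the orbits of $S_6$ on the set of braid orbits
in $\Ni_k$. By Lemma \ref{lemma:moves}(2), $A_6$ acts trivially on this set.
The transposition $(1\,2)$ exchanges the orbits of $\ba_k$ and $\ba'_k$, so
for $k\ge6$ it fixes the remaining orbit, that of $\bb_k$. By Proposition
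\ref{prop:orbits}, the first two orbits give one component, with $\gamma$ of
order three. For $k\ge6$ the third gives one more, with $\gamma=1$.
\end{proof}

\section{Reduced tuples, case $y_1\ne y_2$}\label{sec:distinct}

In this case the orbit is determined by the products $\alpha=x_1x_2$ and
$\beta=y_1y_2$, which lie in $A_4$.

\begin{proof}[Proof of Proposition \ref{prop:distinct}]
Let $\bg$ be the tuple. The element $\beta=\rho_1\rho_2$ is a $3$-cycle
fixing $c$. Since $\alpha\beta\in K$, also $\alpha$ is a $3$-cycle. If
$\alpha\beta=1$, apply \eqref{eq:twist} to $(y_1,y_2)$ and the first entry
$v$ of the tail. The tuple remains reduced, $\alpha$ is unchanged, and
$\beta$ becomes $\beta^v\ne\beta$. So we may assume that $\alpha\beta$ has
order two.

There are $8\cdot3=24$ pairs of $3$-cycles in $A_4$ whose product has order
two. Each pair generates $A_4$, whose centralizer in $S_4$ is trivial. So
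$S_4$ acts freely, hence transitively, on these pairs. Choose $s\in S_4$ with
$\alpha^s=(1\,2\,3)$ and $\beta^s=(1\,2\,4)$. The tuple $\bg^s$ is reduced,
with $c=3$.

The three factorizations of a $3$-cycle into two transpositions form a single
braid orbit. Moves inside the first pair and inside the second pair therefore
turn the first four entries of $\bg^s$ into $\ba$. The tail has product
$v_3$ and its entries commute. We can reorder it as $(v_3)$ or $(v_1,v_2)$,
followed by pairs of equal entries. As $\langle\ba\rangle=A_6$, Lemma
\ref{lemma:moves}(1) turns each such pair into $(v_2,v_2)$. Thus
$\bg^s\sim\ba_k$. By Lemma \ref{lemma:moves}(2), $\bg\sim\ba_k$ if $s$ is
even and $\bg\sim\ba'_k$ if $s$ is odd.
\end{proof}

\section{Reduced tuples, case $y_1=y_2$}\label{sec:equal}

Here we normalize in turn the first pair, the second pair and the tail.

\begin{proof}[Proof of Proposition \ref{prop:equal}]
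Write $y=y_1=y_2$. After conjugating the tuple by an element of $A_4$, we may
assume that $x_1=x=(1\,2)(5\,6)$. Since $x_1x_2\in K$, the entry $x_2$ is $x$
or $xv_1=(3\,4)(5\,6)$. Note that conjugation by $x$ exchanges $v_2$ and
$v_3$.

\textbf{Step 1.} \emph{The tail contains $v_2$ or $v_3$, and $k\ge6$.}

Let $x'$ be the one of $x$ and $xv_1$ that fixes $c$. Both $x'$ and $y$ act
as a transposition on $\{c,5,6\}$ and as a transposition on its complement.
Hence
\[
(x'v_1)^2=(x'y)^3=(yv_1)^n=1,
\]
where $n$ is the order of $yv_1$ in $A_6$, so that $2\le n\le5$. The Coxeter
group with these relations has order $12$, $24$, $48$ or $120$. Thus
$\langle x',y,v_1\rangle\ne A_6$, and the tail has an entry $v\ne v_1$. If
$k$ were $5$, we would have $v=x_1x_2\in\{1,v_1\}$. So $k\ge6$.

\textbf{Step 2.} \emph{We may assume that $x_2=x$.}

If $x_2=xv_1$, move the pair $(y,y)$ aside and put $v$ first in the tail.
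Since $(xv_1)^v=x$,
\[
(x,\,xv_1,\,v)\sim(x,\,v,\,x)\sim(x,\,x,\,v^x).
\]
Moving $(y,y)$ back, we obtain $(x,x,y,y)\,\bt$, where the tail $\bt$ has
product $1$ and contains $v_2$ or $v_3$. Lemma \ref{lemma:moves}(1) now
allows two operations. We can conjugate $\bt$ by $x$, so that it contains
whichever of $v_2,v_3$ we wish. We can also conjugate $(y,y)$ by any element
of $K\subseteq\langle x,\bt\rangle$.

\textbf{Step 3.} \emph{We may assume that $y=(1\,2)(4\,5)$.}

Conjugating $(y,y)$ by an element of $K$, we get $c=4$. If
$y\ne(1\,2)(4\,5)$, then $y=(2\,3)(4\,5)$ or $y=(1\,3)(4\,5)$. Arrange that
the tail begins with $v=v_2$ in the first case and with $v=v_3$ in the
second. In both cases $vy$ has order five and $yvy=(1\,2)(3\,5)$.

Put $r_i=v(vy)^i$ for $i\in\mathbb Z/5$, so that $r_0=v$, $r_1=y$ and
$r_2=yvy$. A braid move sends $(r_i,r_j)$ to $(r_j,r_{2j-i})$, adding $j-i$
to both indices. If $i\neq j$, repeating it adds any constant we like.
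Therefore
\[
(y,y,v)=(r_1,r_1,r_0)\sim(r_1,r_3,r_2)\sim(r_0,r_2,r_2)\sim(r_2,r_2,r_0),
\]
the last step by Lemma \ref{lemma:moves}(1). This replaces $y$ by
$(1\,2)(3\,5)$, and conjugating the pair by $v_1$ gives $(1\,2)(4\,5)$.

\textbf{Step 4.} \emph{The tail.}

The tuple is now $\bb\,\bt$, and we may assume that $\bt$ contains $v_2$.
Since $\Pi(\bt)=1$, the multiplicities of $v_1,v_2,v_3$ in $\bt$ are all even
or all odd. So we can reorder $\bt$ as $(v_2,v_2)$ or $(v_1,v_2,v_3)$,
followed by pairs of equal entries. As $\langle\bb,v_2\rangle=A_6$, Lemma
\ref{lemma:moves}(1) turns each further pair into $(v_2,v_2)$. The result is
$\bb_k$.
\end{proof}

\section{The space $\Hur(A_6,\cc^k)^{in}$}\label{sec:in}

We have classified the braid orbits on $\Ni_k$ itself, so the inner space
needs no further moves.

\begin{proof}[Proof of Theorem \ref{teor:in}]
By Lemma \ref{lemma:moves}(2), the braid orbits on $\Ni_k/A_6$ correspond
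bijectively to those on $\Ni_k$. By Proposition \ref{prop:orbits}, for each
$k\ge5$ there is exactly one orbit for each element of order three in $C_3$.
There is exactly one orbit with $\gamma=1$ if $k\ge6$, and none if $k=5$.
\end{proof}

\section{Open problems}\label{sec:open}

The proof of Lemma \ref{lemma:two} does not use the degree. It applies to
double transpositions in any $A_n$, provided that the orbit of $p$ does not
have $1$, $2$ or $4$ letters. The later steps do use $n=6$, and we have not
extended them.

\begin{que}
Find normal forms, valid in every genus, for tuples of double transpositions
that have product one and generate $A_n$ with $n\ge7$. In particular, does
the lifting to $3\cdot A_7$ classify the braid orbits for $n=7$?
\end{que}

\end{document}
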